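\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\def\C{\mathbb C}\def\H{\mathbb H}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\AA{\mathcal A}\def\EE{\mathcal E}\def\LL{\mathcal L}\def\OO{\mathcal O}
\def\PP{\mathcal P}\def\cS{\mathcal S}\def\TT{\mathcal T}\def\ZZ{\mathcal Z}
\def\DDD{\mathfrak D}\def\PPP{\mathfrak P}\def\UUU{\mathfrak U}\def\VVV{\mathfrak V}
\def\Db{\mathrm D^b}
\def\Zb{Z^{\mathrm{basic}}}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\NS}{NS}
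\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Stability conditions on abelian threefolds via translations]{Stability Conditions on Abelian Threefolds via Translations along a Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Bayer, Macr\`i and Stellari on abelian threefolds and their Calabi-Yau quotients: the Bogomolov-Gieseker type inequality for tilt-stable objects, and the description of a connected component of the space of stability conditions. There are three steps:

1. We translate a semistable object along a curve and push the family forward. Riemann-Roch then gives a non-sharp inequality, for tilt-stability and Bridgeland stability at once.

2. An elementary lemma on binary cubic forms shows that this inequality already controls the support property on the entire component.

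3. The sharp inequality is read off from the component.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we derive the main theorems of \cite{BMS} from a single positivity statement about the translates of a semistable object on an abelian threefold. We obtain the theorems in their full generality, and use no result of that paper. All varieties are defined over $\C$.

\subsection*{The Bogomolov-Gieseker type inequality}
Bayer, Macr\`i and Toda \cite{BMT} attached to divisor classes $\omega,B$ on a threefold a slope function $\nu_{\omega,B}$ for two-term complexes, and conjectured a bound for the third twisted Chern character of semistable complexes. We recall the definitions in Section \ref{sec:review}. The first theorem confirms this bound for abelian threefolds and for their free quotients, which include the \emph{Calabi-Yau threefolds of abelian type}.

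\begin{Thm}[{\cite[Theorems 1.1 and 1.2]{BMS}}]\label{thm:BG}
Let $Y$ be an abelian threefold, or the quotient of one by a free action of a finite group. Let $\omega$ be a positive real multiple of an integral ample class, and let $B\in\NS(Y)_\R$. Then every $\nu_{\omega,B}$-semistable object $E$ with $\nu_{\omega,B}(E)=0$ satisfies
\[
\ch_3^B(E)\le\frac{\omega^2}{18}\ch_1^B(E).
\]
\end{Thm}

\subsection*{The space of stability conditions}
For a polarization $H$, let $\Stab_H(Y)$ be the space of stability conditions, with support property, with respect to the vector $(H^{3-i}\ch_i)_{0\le i\le3}\in\R^4$. We also allow $Y$ to be a \emph{Kummer threefold}, that is, the crepant resolution constructed in \cite{BKR} of a finite quotient $X/G$ of an abelian threefold. In that case $H$ is a $G$-invariant polarization of $X$, and the vector is computed on $X$ via the equivalence $\Db(Y)\cong\Db([X/G])$.

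Throughout, we identify a linear map $Z\colon\R^4\to\C$ with the binary cubic form
\begin{equation}\label{eq:cubic}
Z(x,y):=Z(\gamma(x,y)),\qquad \gamma(x,y):=\left(x^3,\,x^2y,\,\tfrac12xy^2,\,\tfrac16y^3\right).
\end{equation}
Let $\VVV$ be the open set of forms without zeros in $\R^2\setminus\{0\}$. Such a form factors as $\lambda\prod_{k=1}^3(y-\tau_kx)$ with $\tau_k\notin\R$, and the number of $\tau_k$ in the upper half-plane $\H$ is locally constant. Hence
\[
\PPP:=\bigl\{\lambda(y-\tau_1x)(y-\tau_2x)(y-\tau_3x)\,:\,\lambda\in\C^*,\ \tau_1,\tau_2,\tau_3\in\H\bigr\}
\]
is the connected component of $\VVV$ containing $\Zb:=-\frac16(y-ix)^3$. This is the set $\PPP$ of \cite[Definition 8.1]{BMS}. We write $\widetilde\PPP$ for its universal cover.

\begin{Thm}[{\cite[Theorems 1.3 and 1.4]{BMS}}]\label{thm:main}
Let $Y$ be an abelian threefold, a Calabi-Yau threefold of abelian type, or a Kummer threefold. Then there is a connected component of $\Stab_H(Y)$ that the central charge identifies with $\widetilde\PPP$.
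\end{Thm}

\subsection*{Approach}
The proof in \cite{BMS} establishes the sharp inequality first, and builds the component from it. We go in the opposite direction.

\subsubsection*{Translations}
Let $E$ be semistable of phase $\phi$ on an abelian threefold $X$. Its translates along a curve $\Gamma\subset X$ form a family of semistable objects. As $\Gamma$ has cohomological dimension one, the push-forward of this family to $X$ has phases in $[\phi-1,\phi]$, so its central charge lies in a known half-plane. On the other hand, its $i$-th Chern character involves $\ch_{i+1}(E)$. This is how tilt-stability, which only depends on $\ch_0,\ch_1,\ch_2$, comes to bound $\ch_3$. We obtain Theorem \ref{thm:BG} for rational parameters with $\frac16$ in place of $\frac1{18}$, which is enough to construct one stability condition.

\subsubsection*{Support property}
For Bridgeland stability, the same argument confines the classes of semistable objects of a given phase to an explicit cone. This cone may meet the kernel of $Z$ non-trivially. However, a connectedness argument shows that for every $Z\in\PPP$ there is \emph{one} phase for which it does not. One phase suffices to bound the constant in the support property locally uniformly on $\PPP$, and Bridgeland's deformation theorem then gives Theorem \ref{thm:main}.

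\subsubsection*{The sharp constant}
Changing only the real part of the central charge does not change the heart. The constant $\frac1{18}$ marks the point where such a path leaves $\PPP$.

\subsubsection*{What is used}
Apart from standard facts on sheaves, including the classical Bogomolov inequality, we rely on the conditional construction of \cite{BMT}, on Bridgeland's deformation theorem, and on the Chern characters of semi-homogeneous bundles. For quotients we also use the induction of stability conditions from \cite{Pol,MMS}. All of these are inputs of \cite{BMS} as well.

We do not need the wall structure of tilt-stability, the induction on the discriminant and the limit $\omega\to0$, Simpson's theorem, the Le Potier-Simpson estimates, or Diophantine approximation. Nor do we carry quadratic forms across walls or glue families of hearts. The results of \cite{BMS} that concern arbitrary threefolds, such as the equivalence of several forms of the conjecture, are not addressed here.

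\subsection*{Related work}
Maciocia and Piyaratne \cite{MP1,MP2} were the first to prove the inequality for principally polarized abelian threefolds of Picard rank one. They used Fourier-Mukai transforms, and Piyaratne \cite{Piy} extended this method to all abelian threefolds. Following Li's existence theorem \cite{Li26}, inequalities with a weaker constant or an error term are now known on all threefolds \cite{CF,LLPZ,Rek}. On an abelian threefold the error term of \cite{LLPZ} can be scaled away by multiplication maps. That route to Theorem \ref{thm:BG} passes through stability conditions on powers of an elliptic curve, a comparison of hearts, and wall-crossing for tilt-stability.

Several of our ingredients are adapted from earlier work. Lemma \ref{lem:family} is a variant of the Positivity Lemma of Bayer and Macr\`i \cite{BM14}, with a direct proof that applies to any slicing. Liu \cite{Liu} used positivity of this kind to obtain quadratic inequalities and stability conditions on products with a curve. The invariance of stability conditions under translations and $\Pic^0$ goes back to Polishchuk \cite{Pol}, and is central in \cite{FLZ,Li26}. Lemma \ref{lem:nozero} combines the use of semi-homogeneous bundles in \cite[Section 9]{BMS} with an argument of Fu, Li and Zhao \cite{FLZ}. Deformations with fixed imaginary part are studied systematically by Bayer \cite{Bay} and Li \cite{Li25}; the latter also treats central charges as pencils of interlacing polynomials.

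As far as we know, the new points are the application of positivity to the translates of a tilt-semistable object (Proposition \ref{prop:positivity}), and the passage from a single phase to the whole component (Propositions \ref{prop:onephase} and \ref{prop:uniform}).

\subsection*{Plan of the paper}
Section \ref{sec:review} states the results that we quote on stability. Section \ref{sec:translate} proves the positivity statement, and Section \ref{sec:cubic} the facts on cubic forms. For abelian threefolds, Theorem \ref{thm:main} is proved in Section \ref{sec:space} and Theorem \ref{thm:BG} in Section \ref{sec:BG}. Section \ref{sec:quotients} treats quotients. Appendix \ref{app:rational} reduces real parameters to rational ones.

\section{Review: tilt-stability and Bridgeland stability}\label{sec:review}

Let $Y$ be a smooth projective threefold with an integral ample class $H$. Fix $\omega=mH$ with $m>0$, and $B\in\NS(Y)_\R$. We call the pair $(\omega,B)$ \emph{rational} if $m^2\in\Q$ and $B\in\NS(Y)_\Q$. With $\ch^B=e^{-B}\ch$, put
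\[
v=(v_0,v_1,v_2,v_3),\qquad v_i:=\omega^{3-i}\ch_i^B,\qquad \ell:=v_2-\tfrac16v_0.
\]
For a linear form $f$ on $\R^4$ we abbreviate $f(v(E))$ to $f(E)$. Under \eqref{eq:cubic}, the coordinate $v_i$ is the cubic form $x^{3-i}y^i/i!$, and $\Zb=-v_3+\frac12v_1+i\ell$.

\subsection*{Tilt-stability}
Let $\mu=H^2\ch_1/(H^3\ch_0)$ be the usual slope, with $\mu=+\infty$ for torsion sheaves. For $b\in\R$, the heart $\Coh^b(Y)\subset\Db(Y)$ consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that the Harder-Narasimhan (HN) slopes of $H^{-1}(E)$ are $\le b$, and those of $H^0(E)$ are $>b$. Let $\beta:=H^2B/H^3$. On $\Coh^\beta(Y)$ we have $v_1\ge0$, and we set
\[
\nu=\nu_{\omega,B}:=\ell/v_1,\qquad\text{with $\nu:=+\infty$ if $v_1=0$.}
\]
An object $E\in\Coh^\beta(Y)$ is \emph{$\nu$-semistable}, or \emph{tilt-semistable}, if $\nu(F)\le\nu(E/F)$ for all subobjects $0\ne F\subsetneq E$.

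The Bogomolov inequality and the Hodge index theorem give $v_1^2\ge2v_0v_2$ for a slope-semistable torsion-free sheaf $F\neq 0$. For such a sheaf, therefore,
\begin{equation}\label{eq:bogomolov}
|\mu(F)-\beta|<m/\sqrt3\quad\Longrightarrow\quad\ell(F)<0.
\end{equation}
If $F\in\Coh^\beta(Y)$ has $v_1(F)=0$, then $H^{-1}(F)$ is zero or semistable of slope $\beta$, and $H^0(F)$ is supported in dimension $\le1$. Hence $\ell(F)\ge0$, with equality only if $F$ is a zero-dimensional sheaf. It follows that a non-zero $E\in\Coh^\beta(Y)$ is tilt-semistable with $\nu(E)=0$ if and only if
\begin{equation}\label{eq:slopezero}
\ell(E)=0,\qquad\ell(F)\le0\ \text{ for all }F\subset E,\qquad\Hom(\OO_a,E)=0\ \text{ for all }a\in Y.
\end{equation}

\subsection*{Stability conditions}
Now let $(\omega,B)$ be rational, so that the image of $v$ is a lattice in $\R^4$. Fix a norm on $\R^4$. We use slicings $\PP$, and the notation $\PP(I)$ and $\phi^\pm$, as in \cite{Bri07}.

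\begin{Def}
A \emph{weak pre-stability condition} is a pair $\sigma=(Z,\PP)$ of a linear map $Z\colon\R^4\to\C$ and a slicing, such that $Z(E)\in\R_{\ge0}\,e^{i\pi\phi}$ for $E\in\PP(\phi)$. It is a \emph{pre-stability condition} if $Z(E)\ne0$ for all non-zero semistable $E$. It is a \emph{stability condition} if moreover there is a \emph{support constant}, that is, a number $C>0$ with $\|v(E)\|\le C|Z(E)|$ for all semistable $E$.
\end{Def}

The \emph{heart} of $\sigma$ is $\PP((0,1])$. The \emph{rotations} of $\sigma$ are the pairs $(e^{-i\pi t}Z,\PP(\,\cdot+t))$ for $t\in\R$; they have the same support constants as $\sigma$. The set $\Stab(Y)$ of stability conditions is topologized by the operator norm $\|Z-Z'\|$ together with $d(\PP,\PP')=\sup_{E\ne0}|\phi^\pm_\PP(E)-\phi^\pm_{\PP'}(E)|$. For $(\omega,B)=(H,0)$ this is the space $\Stab_H(Y)$.

\begin{Thm}[{\cite[Theorems 1.2 and 7.1]{Bri07}; see also \cite[Lemma 4.5]{Bri08}, \cite[Appendix B]{BM11}}]\label{thm:deform}
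The space $\Stab(Y)$ is Hausdorff, and $\ZZ\colon\Stab(Y)\to\Hom(\R^4,\C)$, $(Z,\PP)\mapsto Z$, is a local homeomorphism. There is an absolute constant $\eta>0$ with the following property. If $\sigma=(Z,\PP)$ has support constant $C$, then $\ZZ$ has a continuous section through $\sigma$ over the open ball of radius $\eta/C$ around $Z$, and its members have support constant $2C$.
\end{Thm}

The same holds for any triangulated category in place of $\Db(Y)$. Two sections over a connected set that agree at one point agree everywhere.

\begin{Thm}[{\cite[Lemma 3.2.4 and Corollary 5.2.4]{BMT}}]\label{thm:BMT}
Let $(\omega,B)$ be rational.\footnote{The statements in \cite{BMT} assume $m\in\Q$. Rationality enters through the discreteness of $v_1$ and $\ell$, which only requires $m^2\in\Q$; see \cite[Sections 2 and 3]{PT} for a treatment in this setting.}
\begin{enumerate}
\item\label{it:HN} Objects of $\Coh^\beta(Y)$ have HN filtrations with respect to $\nu$.
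\item\label{it:double} Let $\AA$ be the extension-closure of the tilt-semistable objects with $\nu>0$, and of the shifts $F[1]$ of those with $\nu\le0$. If all tilt-semistable objects with $\nu=0$ satisfy $v_3<\frac12v_1$, then there is a pre-stability condition $\sigma_{\omega,B}$ with central charge $\Zb$ and heart $\AA$.
\end{enumerate}
\end{Thm}

By \eqref{it:HN}, tilt-stability is a weak pre-stability condition. Its central charge is $v_1+i\ell$, and for $-\frac12<\phi\le\frac12$ its objects of phase $\phi$ are the tilt-semistable objects with $\nu=\tan\pi\phi$.

\section{Translating a semistable object along a curve}\label{sec:translate}

In this section, $X$ is an abelian threefold and $(\omega,B)$ is rational. We call a weak pre-stability condition \emph{invariant} if each $\PP(\phi)$ is preserved by the functors $t_a^*(-)\otimes L$, where $t_a$ is the translation by $a\in X$ and $L\in\Pic^0(X)$. These functors preserve $\Coh(X)$ and $v$, so tilt-stability is invariant.

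For binary forms $q$ and $f$, let $\{q,f\}:=q_xf_y-q_yf_x$ be their Jacobian. If $q$ is quadratic and $f$ is cubic, then $\{q,f\}$ is again cubic, and thus a linear form on $\R^4$. To a real cubic form $f$ we attach the cone
\[
\DDD(f):=\bigl\{e\in\R^4\,:\,f(e)=0,\text{ and }\{q,f\}(e)\ge0\text{ for all quadratic forms }q\ge0\bigr\}.
\]

\begin{Prop}\label{prop:positivity}
Let $(Z,\PP)$ be an invariant weak pre-stability condition. Then every $E\in\PP(\phi)$ satisfies $v(E)\in\DDD\bigl(\Im(e^{-i\pi\phi}Z)\bigr)$.
\end{Prop}

Choose a smooth complete intersection curve $\Gamma\subset X$ with class proportional to $H^2$. Let $p\colon X\times\Gamma\to X$ and $r\colon X\times\Gamma\to\Gamma\subset X$ be the projections. We write $\EE_c\in\Db(X)$ for the derived fibre of $\EE\in\Db(X\times\Gamma)$ over $c\in\Gamma$.

\begin{Lem}\label{lem:family}
Let $\PP$ be a slicing. If $\EE_c\in\PP(\phi)$ for all $c\in\Gamma$, then $Rp_*\EE\in\PP([\phi-1,\phi])$.
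\end{Lem}

\begin{proof}
Let $A\in\PP(\psi)$. Adjunction and Grothendieck duality give
\begin{align*}
\Hom(A,Rp_*\EE)&=H^0(\Gamma,N),& N&:=Rr_*R\mathcal Hom(p^*A,\EE),\\
\Hom(Rp_*\EE,A)&=H^1(\Gamma,N'\otimes\Omega_\Gamma),& N'&:=Rr_*R\mathcal Hom(\EE,p^*A).
\end{align*}
If $\psi>\phi$, then the fibres $\RHom(A,\EE_c)$ of $N$ are concentrated in degrees $\ge1$. So is $N$, and the first group vanishes. If $\psi<\phi-1$, then the fibres $\RHom(\EE_c,A)$ of $N'$ are concentrated in degrees $\ge2$. So is $N'$, and the second group vanishes. Now take for $A$ the first and the last HN factor of $Rp_*\EE$.
\end{proof}

\begin{Lem}\label{lem:GRR}
Let $\delta\in\NS(X)_\Q$, and write $v^\delta_i=\omega^{3-i}\ch_i^\delta$. For every $E\in\Db(X)$ there are $\kappa>0$ and $\EE\in\Db(X\times\Gamma)$, with all fibres of the form $t_a^*E\otimes L$ for $L\in\Pic^0(X)$, such that
\[
v^\delta(Rp_*\EE)=\chi(\OO_\Gamma)\,v^\delta(E)+\kappa\,\bigl(3v_1^\delta(E),\,4v_2^\delta(E),\,3v_3^\delta(E),\,0\bigr).
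\]
\end{Lem}

\begin{proof}
For $n\in\Z$, define $\alpha_n\colon X\times\Gamma\to X$ by $\alpha_n(a,c)=a+nc$. On $H^1(X,\R)$ we have $\alpha_n^*=p^*+nr^*$. Thus for $D\in H^2(X,\R)$,
\[
\alpha_n^*D=p^*D+nD^\sharp+n^2r^*D,\qquad\text{where }D^\sharp:=\alpha_1^*D-p^*D-r^*D.
\]
Choose $n>0$ such that $n\delta$ is integral. Then $p^*\delta-\alpha_n^*\delta=-(n\delta)^\sharp-n\,r^*(n\delta)$ is the first Chern class of a line bundle $\LL$, whose fibres lie in $\Pic^0(X)$. Set $\EE:=\alpha_n^*E\otimes\LL$. Then $\ch(\EE)=p^*e^\delta\cdot\alpha_n^*\ch^\delta(E)$, and Grothendieck-Riemann-Roch gives
\[
\ch^\delta(Rp_*\EE)=\chi(\OO_\Gamma)\ch^\delta(E)+p_*\alpha_n^*\ch^\delta(E).
\]
As $p_*$ lowers codimension by one, the last term does not contribute to $v_3^\delta$. For $k=1,2,3$, the substitution $(a,c)\mapsto(a-nc,c)$ shows that its contribution to $v^\delta_{3-k}$ is
\[
\int_{X\times\Gamma}p^*\omega^k\cdot\alpha_n^*\ch^\delta_{4-k}(E)=\ch^\delta_{4-k}(E)\cdot p_*(\alpha_{-n}^*\omega)^k.
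\]

Write $\omega=\sum_{j=1}^3\xi_j\zeta_j$ in a basis $\xi_j,\zeta_j$ of $H^1(X,\R)$, and put $d:=\omega\cdot\Gamma$. Since $\Gamma$ is proportional to $\omega^2$, each $\xi_j\zeta_j$ has integral $d/3$ over $\Gamma$, and products of two basis elements with different indices have integral zero. From $\omega^\sharp=\sum_j(p^*\xi_j\,r^*\zeta_j+r^*\xi_j\,p^*\zeta_j)$ we get $p_*(\omega^\sharp)^2=-\frac{2d}3\omega$. Therefore
\[
p_*(\alpha_{-n}^*\omega)^k=n^2\left(kd-\binom k2\frac{2d}3\right)\omega^{k-1}=\frac{n^2d}3\,k(4-k)\,\omega^{k-1}.
\]
This is the claim, with $\kappa=n^2d/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:positivity}]
Let $f=\Im(e^{-i\pi\phi}Z)$, so that $f(E)=0$. Take $s\in\R$ such that $\delta:=B+s\omega$ is rational, and let $\EE$ be as in Lemma \ref{lem:GRR}. In the coordinates $x$ and $y':=y-sx$, the linear form $v_i^\delta$ is the cubic $x^{3-i}y'^i/i!$, and the operator $-\frac12\{y'^2,\,\cdot\,\}$ is $y'\partial_x$. It sends $v_0^\delta,v_1^\delta,v_2^\delta,v_3^\delta$ to $3v_1^\delta,4v_2^\delta,3v_3^\delta,0$, respectively. Since $f$ is a linear combination of the $v_i^\delta$, Lemma \ref{lem:GRR} yields
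\[
f(Rp_*\EE)=-\frac\kappa2\,\bigl\{(y-sx)^2,f\bigr\}(E).
\]
By invariance and Lemma \ref{lem:family}, the object $Rp_*\EE$ lies in $\PP([\phi-1,\phi])$, where $f\le0$. Hence $\{(y-sx)^2,f\}(E)\ge0$ for a dense set of $s\in\R$. The closed convex cone generated by these squares contains every $q\ge0$.
\end{proof}

\begin{Cor}\label{cor:weak}
Every tilt-semistable object with $\nu=0$ satisfies $v_3\le\frac16v_1$. In particular, the pre-stability condition $\sigma_{\omega,B}$ exists.
\end{Cor}

\begin{proof}
Apply Proposition \ref{prop:positivity} to tilt-stability with $\phi=0$, and note that $\{y^2,\ell\}=v_1-6v_3$. Since $\nu=0$ implies $v_1>0$, Theorem \ref{thm:BMT}\eqref{it:double} applies.
\end{proof}

By construction, $\sigma_{\omega,B}$ is fixed by every autoequivalence that preserves $\Coh(X)$ and $v$. In particular, it is invariant.

\section{Central charges as binary cubic forms}\label{sec:cubic}

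This section involves no geometry. Consider the set
\[
\UUU:=\bigl\{Z\in\Hom(\R^4,\C)\,:\,\Re Z>0\text{ on }\DDD(\Im Z)\setminus\{0\}\bigr\}.
\]
It is open, because the condition $e\in\DDD(f)$ is closed in $(e,f)$ and the unit sphere is compact. Its elements with a given imaginary part form a convex set.

\begin{Prop}\label{prop:onephase}
For every $Z\in\PPP$ there is $\theta\in\R$ with $e^{-i\theta}Z\in\UUU$.
\end{Prop}

\begin{proof}
Let $\psi(u)$ be a continuous argument of $Z(\cos u,\sin u)$. Each factor $y-\tau_kx$ is an orientation-preserving isomorphism $\R^2\to\C$, so
\begin{equation}\label{eq:argument}
\psi'>0\qquad\text{and}\qquad\psi(u+\pi)=\psi(u)+3\pi.
\end{equation}
For $\theta\in\R$, put $w(\theta):=\sqrt{\psi'(u)}\,(\cos u,\sin u)$, where $\psi(u)=\theta$. Then $w(\theta+3\pi)=-w(\theta)$. We write $w_j:=w(\theta+j\pi)$ and $d_j:=\det(w_j,w_{j+1})>0$. Thus $d_{j+3}=d_j$, and
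\begin{equation}\label{eq:triangle}
d_1w_0-d_2w_1+d_0w_2=0.
\end{equation}

\emph{Step 1: for some $\theta$, there is a positive definite quadratic form $q$ with $q(w_j)=1$ for all $j$.}
The three closed sets $\{\theta:2d_j\ge d_0+d_1+d_2\}$, $j=0,1,2$, are pairwise disjoint, and they are translates of each other. As $\R$ is connected, they cannot cover it. So for some $\theta$, the numbers $d_0,d_1,d_2$ are the side lengths of a non-degenerate Euclidean triangle. Any two triangles are affinely equivalent. Hence there is a Euclidean metric $q$ on $\R^2$ in which the three sides of the triangle \eqref{eq:triangle} have lengths $d_1,d_2,d_0$. This says that $q(w_j)=1$.

\emph{Step 2: this $\theta$ has the required property.}
Write $e^{-i\theta}Z=h+if$. The zeros of $f$ are the three lines $\R w_j$, and a cubic form vanishing on these lines is a multiple of $f$. In polar coordinates, any quadratic form $q'$ satisfies $\{q',f\}=2q'\,\partial_uf-3f\,\partial_uq'$ on the unit circle. At the zeros of $f$ on the circle we have $\partial_uf=\psi'h\ne0$, and hence
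\[
\{q',f\}=2q'\psi'h\qquad\text{at these points.}
\]
This has two consequences. First, $\{q,f\}-2h$ is a multiple of $f$. Second, as $q'$ can take arbitrary values at $w_0,w_1,w_2$, the forms $\{q',f\}$ together with $f$ span all real cubic forms.

Now suppose that $e\in\DDD(f)$ has $h(e)\le0$. The linear function $q'\mapsto\{q',f\}(e)$ is non-negative on the cone of forms $q'\ge0$, and it takes the value $2h(e)\le0$ at the interior point $q$. So it vanishes identically. Then all cubic forms vanish at $e$, and $e=0$.
\end{proof}

By a \emph{cube} we mean an element of $\PPP$ of the form $\lambda(y-\tau x)^3$.

\begin{Lem}\label{lem:cubes}
All cubes lie in $\UUU$. For every $Z\in\PPP$ there is a cube $Z^\natural$ with $\Im Z^\natural=\Im Z$, depending continuously on $Z$.
\end{Lem}

\begin{proof}
The group $\GL_2^+(\R)$ acts on forms by substitution. This commutes with Jacobians up to a positive factor, and so preserves $\UUU$. The cubes are the third powers of the orientation-preserving isomorphisms $\R^2\to\C$. They form a single orbit, with stabilizers of order three. By Proposition \ref{prop:onephase} this orbit meets $\UUU$, so it is contained in $\UUU$.

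By \eqref{eq:argument}, the imaginary part of any $Z\in\PPP$ is a product of three pairwise independent real linear forms. Such products also form a single orbit with stabilizers of order three, given by the cyclic permutations of the three lines of zeros. Hence the equivariant map $\Im$ is a homeomorphism from the first orbit to the second.
\end{proof}

\section{The space of stability conditions on abelian threefolds}\label{sec:space}

We return to an abelian threefold $X$ with a rational pair $(\omega,B)$. The goal of this section is the following result. For $(\omega,B)=(H,0)$ it is the abelian case of Theorem \ref{thm:main}.

\begin{Thm}\label{thm:cover}
The pair $\sigma_{\omega,B}$ is a stability condition. If $\Stab^\dagger(X)\subset\Stab(X)$ denotes its connected component, then $\ZZ$ restricts to a universal covering $\Stab^\dagger(X)\to\PPP$.
\end{Thm}

\subsection*{Support property for cubes}

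\begin{Lem}\label{lem:smallphase}
For every compact $K\subset\UUU$ there is $0<\epsilon<\frac12$ with the following property. Let $Z,Z'\in K$ have the same imaginary part, and let $(Z,\PP)$ be an invariant pre-stability condition. Then
\[
\Re Z'(A)\ge\epsilon\|v(A)\|\qquad\text{for all $A\in\PP(\phi)$ with $|\phi|\le\epsilon$.}
\]
\end{Lem}

\begin{proof}
Otherwise, take counterexamples $Z_n,Z_n',\phi_n,A_n$ for $\epsilon=1/n$. By Proposition \ref{prop:positivity}, the unit vector $e_n=v(A_n)/\|v(A_n)\|$ lies in $\DDD(\Im(e^{-i\pi\phi_n}Z_n))$. Along a subsequence, $(Z_n,Z_n',e_n)$ converges to some $(Z,Z',e)$. Then $e$ is a unit vector in $\DDD(\Im Z)=\DDD(\Im Z')$ with $\Re Z'(e)\le0$. This contradicts $Z'\in\UUU$.
\end{proof}

\begin{Cor}\label{cor:cubes}
The invariant pre-stability conditions with central charge in a given compact set of cubes have a common support constant.
\end{Cor}

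\begin{proof}
We may enlarge the compact set so that it is stable under rotations. It lies in $\UUU$ by Lemma \ref{lem:cubes}. Rotate a given semistable object to phase $0$, and apply Lemma \ref{lem:smallphase} with $Z'=Z$.
\end{proof}

Since $\Zb$ is a cube, $\sigma_{\omega,B}$ is a stability condition, and $\Stab^\dagger(X)$ is defined.

\subsection*{Central charges on the component}

\begin{Lem}\label{lem:fixed}
An autoequivalence preserving $\Coh(X)$ and $v$ fixes every point of $\Stab^\dagger(X)$. In particular, all of these stability conditions are invariant.
\end{Lem}

\begin{proof}
The autoequivalence acts continuously on the Hausdorff space $\Stab(X)$, and preserves the fibres of the local homeomorphism $\ZZ$. So its fixed locus is open and closed. This locus contains $\sigma_{\omega,B}$.
\end{proof}

Recall that a vector bundle $E$ is \emph{semi-homogeneous} if for each $a\in X$ there is $L_a\in\Pic^0(X)$ with $t_a^*E\cong E\otimes L_a$. By \cite[Sections 6 and 7]{Muk}, such a bundle has $\ch(E)=\rk(E)\,e^{\delta}$ with $\delta=c_1(E)/\rk(E)$, and every $\delta\in\NS(X)_\Q$ occurs.

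\begin{Lem}\label{lem:nozero}
We have $\ZZ(\Stab^\dagger(X))\subset\PPP$.
\end{Lem}

\begin{proof}
Let $\sigma=(Z,\PP)\in\Stab^\dagger(X)$ have support constant $C$. Take $s\in\R$ with $\delta=B+s\omega$ rational, a semi-homogeneous bundle $E$ with $c_1(E)/\rk(E)=\delta$, and an HN factor $A$ of $E$ with respect to $\sigma$. By invariance and the uniqueness of HN filtrations, $t_a^*A\cong A\otimes L_a$ for all $a$. The same then holds for each non-zero cohomology sheaf $F$ of $A$.

The locus where $F$ is not locally free is invariant under all translations, hence empty. So $F$ is a semi-homogeneous bundle. Moreover, $(\det F)^{\rk E}\otimes(\det E)^{-\rk F}$ is translation-invariant, which gives $c_1(F)/\rk(F)=\delta$. Thus $\ch(A)$ is a multiple of $e^\delta$, and the non-zero vector $v(A)$ is a multiple of $\gamma(1,s)$.

We conclude that $\|\gamma(1,s)\|\le C|Z(1,s)|$ for a dense set of $s$. By continuity and homogeneity, $\|\gamma(x,y)\|\le C|Z(x,y)|$ on $\R^2$, so $Z\in\VVV$. The claim follows because $\Stab^\dagger(X)$ is connected and $\Zb\in\PPP$.
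\end{proof}

\subsection*{Changing the real part}
The first lemma is standard; compare \cite{Bay,Li25}.

\begin{Lem}\label{lem:heart}
The heart is constant along any path in $\Stab(X)$ on which $\Im Z$ is constant.
\end{Lem}

\begin{proof}
It suffices to compare $(Z,\PP)$ and $(Z',\PP')$ with $\Im Z=\Im Z'$ and $d(\PP,\PP')<\frac14$. Let $E\in\PP((0,1])$. Consider the triangle $F\to E\to Q$ with $F\in\PP'((1,\frac54))$ and $Q\in\PP'(\le1)$. As an extension of $E$ by $Q[-1]$, the object $F$ lies in $\PP(\le1)$, and so in $\PP((\frac34,1])$. Hence $\Im Z'(F)=\Im Z(F)\ge0$, which forces $F=0$.

Now take instead $F\in\PP'(>0)$ and $Q\in\PP'((-\frac14,0])$. As an extension of $F[1]$ by $E$, the object $Q$ lies in $\PP((0,\frac14))$. Since $\Im Z(Q)=\Im Z'(Q)\le0$, we get $Q=0$. Thus $E\in\PP'((0,1])$, and we conclude by symmetry.
\end{proof}

\begin{Lem}\label{lem:transfer}
Given a compact set $K\subset\UUU$ and $C>0$, there is $C'>0$ with the following property. Suppose that $\sigma,\sigma'\in\Stab^\dagger(X)$ have the same heart, and central charges $Z,Z'\in K$ with $\Im Z=\Im Z'$. If $\sigma$ has support constant $C$, then $\sigma'$ has support constant $C'$.
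\end{Lem}

\begin{proof}
Let $\epsilon$ be as in Lemma \ref{lem:smallphase}, let $\PP$ be the slicing of $\sigma$, and let $E$ be a $\sigma'$-semistable object of the common heart. We group its HN factors with respect to $\sigma$ into a subobject $F\in\PP((1-\epsilon,1])$, a middle part $M\in\PP([\epsilon,1-\epsilon])$, and a quotient $Q\in\PP((0,\epsilon))$. Summing over the factors of $M$, we get
\[
\|v(M)\|\le\frac{C}{\sin\pi\epsilon}\,\Im Z(M)\le\frac{C}{\sin\pi\epsilon}\,|Z'(E)|.
\]
Lemma \ref{lem:smallphase}, applied to the factors of $F[-1]$ and of $Q$, gives
\[
-\Re Z'(F)\ge\epsilon\|v(F)\|\qquad\text{and}\qquad\Re Z'(Q)\ge\epsilon\|v(Q)\|.
\]
If both $F$ and $Q$ were non-zero, then $E$ would have a subobject of $Z'$-phase $>\frac12$ and a quotient of $Z'$-phase $<\frac12$, contradicting semistability. So one of them vanishes, and the other has class $v(E)-v(M)$. Therefore
\[
\epsilon\,\|v(E)-v(M)\|\le|Z'(E)|+\|Z'\|\,\|v(M)\|.
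\]
Together with the bound on $\|v(M)\|$, this proves the claim.
\end{proof}

\begin{Prop}\label{prop:uniform}
Every point of $\PPP$ has a neighborhood $N$ such that all $\sigma\in\Stab^\dagger(X)$ with central charge in $N$ have a common support constant.
\end{Prop}

\begin{proof}
By Proposition \ref{prop:onephase}, after a rotation the point has a compact neighborhood $N\subset\UUU\cap\PPP$. For $Z\in N$ and $0\le t\le1$, put $Z_t:=(1-t)Z+tZ^\natural$. By Lemma \ref{lem:cubes} and convexity, these segments sweep out a compact set $K\subset\UUU$.

Let $\sigma\in\Stab^\dagger(X)$ have central charge $Z\in N$. Lift $Z_t$ to a path $\sigma_t$ starting at $\sigma$, on a maximal interval. By Lemma \ref{lem:heart}, all $\sigma_t$ have the same heart. By Lemma \ref{lem:transfer} for the pairs $(\sigma,\sigma_t)$, they have a common support constant. Theorem \ref{thm:deform} then extends the lift by steps of a fixed length, so it exists on all of $[0,1]$.

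The central charge of $\sigma_1$ is the cube $Z^\natural$. By Corollary \ref{cor:cubes}, $\sigma_1$ has a support constant depending only on $N$. By Lemma \ref{lem:transfer} for the pair $(\sigma_1,\sigma)$, so does $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
By Proposition \ref{prop:uniform} and Theorem \ref{thm:deform}, every point of $\PPP$ is the center of a ball such that each point of $\Stab^\dagger(X)$ above the ball lies on a section over the whole ball. These sections are equal or disjoint. In view of Lemma \ref{lem:nozero}, $\Stab^\dagger(X)\to\PPP$ is a covering map; it is surjective since $\PPP$ is connected.

Moving the roots $\tau_k$ linearly to $i$ gives a deformation retraction of $\PPP$ onto $\C^*\cdot\Zb$. So $\pi_1(\PPP)$ is generated by the loop $e^{-i\pi t}\Zb$, $0\le t\le2$. The $k$-th power of this loop lifts to a path of rotations from $\sigma_{\omega,B}$ to its shift by $2k$, and this path is not closed for $k\ne0$. Hence the covering is universal.
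\end{proof}

\section{The Bogomolov-Gieseker type inequality}\label{sec:BG}

We now improve the constant $\frac16$ of Corollary \ref{cor:weak} to $\frac1{18}$.

\begin{proof}[Proof of Theorem \ref{thm:BG} for abelian threefolds]
By Proposition \ref{prop:rational}, we may assume that $(\omega,B)$ is rational. Consider the central charges
\[
Z_a:=-v_3+av_1+i\ell=y\left(ax^2-\tfrac16y^2\right)+\tfrac i6\,x\left(3y^2-x^2\right).
\]
Their imaginary part vanishes on the lines $x=0$ and $y^2=\frac13x^2$. There the real part equals $-\frac16y^3$ and $(a-\frac1{18})x^2y$, respectively. So $Z_a\in\VVV$ for all $a>\frac1{18}$. As $Z_{1/2}=\Zb$, these central charges lie in $\PPP$.

By Theorem \ref{thm:cover}, the path $(Z_a)_{a>1/18}$ lifts to a path of stability conditions through $\sigma_{\omega,B}$. By Lemma \ref{lem:heart}, they all have heart $\AA$. If $E$ is tilt-semistable with $\nu(E)=0$, then $E[1]$ is a non-zero object of $\AA$ with $\Im Z_a(E[1])=0$. Hence
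\[
v_3(E)-av_1(E)=Z_a(E[1])<0\qquad\text{for all }a>\tfrac1{18}.
\]
Letting $a\to\frac1{18}$ gives the theorem.
\end{proof}

\begin{Rem}
The vector $(0,1,0,\frac16)$ lies in $\DDD(\ell)$, so $Z_a\notin\UUU$ for $a\le\frac16$. In the range $\frac1{18}<a\le\frac16$, the support property comes from a different phase, the one found in Proposition \ref{prop:onephase}. This is where the gain over Corollary \ref{cor:weak} occurs.
\end{Rem}

\section{Quotients of abelian threefolds}\label{sec:quotients}

Let a finite group $G$ act on an abelian threefold $X$, and let $\rho\colon X\to[X/G]$ be the quotient map. The functor $\rho_*$ is both left and right adjoint to $\rho^*$, and $\rho^*\rho_*F\cong\bigoplus_{g\in G}g^*F$. We pass to the quotient along the same lines as \cite[Sections 6 and 10]{BMS}.

\begin{proof}[Proof of Theorem \ref{thm:BG}]
Let $Y=X/G$ with $G$ acting freely, and let $E$ be tilt-semistable with $\nu(E)=0$. By Proposition \ref{prop:rational} we may assume that $(\omega,B)$ is rational. We use the pair $(\rho^*\omega,\rho^*B)$ on $X$. Pull-back multiplies $v$ by $|G|$, so it suffices to show that $\rho^*E$ is tilt-semistable.

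Pull-back preserves slope-semistability \cite[Lemma 3.2.2]{HL}. Hence an object lies in $\Coh^\beta(Y)$ if and only if its pull-back lies in $\Coh^\beta(X)$. Suppose that $\rho^*E$ is not tilt-semistable. Then its first HN factor $F$ has $\nu(F)>0$, and $\rho^*\rho_*F=\bigoplus g^*F$ is tilt-semistable of the same slope. Adjunction gives a non-zero morphism $\rho_*F\to E$ in $\Coh^\beta(Y)$; let $I$ be its image. Since $\rho^*I$ is a non-zero quotient of $\rho^*\rho_*F$, we have $\nu(I)\ge\nu(F)>0$. This contradicts the semistability of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In all cases $\Db(Y)\cong\Db([X/G])$. Up to a scalar, the vector defining $\Stab_H(Y)$ is $v\circ\rho^*$, where $v$ is formed on $X$ with a $G$-invariant polarization $\omega$ and $B=0$. We use the following result of \cite[Section 2.2]{Pol} and \cite[Section 2.3]{MMS}: if $\sigma=(Z,\PP)$ is a stability condition on $X$ fixed by $G$, then
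\[
\PP^G(\phi):=\{E\in\Db([X/G])\,:\,\rho^*E\in\PP(\phi)\}
\]
is a slicing. By Lemma \ref{lem:fixed}, this applies to every $\sigma\in\Stab^\dagger(X)$. Put $\sigma^G:=(Z,\PP^G)$.

An object $F$ lies in $\PP(\phi)$ if and only if $\rho_*F\in\PP^G(\phi)$, and $v(\rho^*\rho_*F)=|G|\,v(F)$. So $\sigma^G$ determines $\sigma$, and the two have the same support constants. As $\rho^*$ preserves HN filtrations, the map $\Stab^\dagger(X)\to\Stab_H(Y)$, $\sigma\mapsto\sigma^G$, is continuous. It commutes with the local homeomorphisms $\ZZ$, so it is an open embedding of complex manifolds.

It remains to see that its image is closed. Suppose that $\sigma_n^G$ converges to $\tau$, and let $C$ be a support constant for $\tau$. For large $n$, the point $\sigma_n^G$ lies on the section through $\tau$ given by Theorem \ref{thm:deform}. Then $\sigma_n$ has support constant $2C$, so it lies on a section over the ball of radius $\eta/2C$ around $\ZZ(\sigma_n)$. For large $n$ this ball contains $\ZZ(\tau)$. The image of the second section agrees with the first at $\ZZ(\sigma_n)$, hence on the intersection of the two balls, and so it contains $\tau$.

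The image is therefore a connected component. By Theorem \ref{thm:cover}, it is isomorphic to $\widetilde\PPP$.
\end{proof}

\appendix

\section{Reduction to rational parameters}\label{app:rational}

The reduction to rational parameters is usually deduced from the deformation theory of tilt-stability \cite[Appendix B]{BMS}. For objects of slope zero there is a direct argument by convexity. Here $Y$ is any smooth projective threefold, with the notation of Section \ref{sec:review}.

\begin{Prop}\label{prop:rational}
Let $E$ be $\nu_{\omega,B}$-semistable with $\nu_{\omega,B}(E)=0$. Then $(\omega,B)$ is a limit of rational pairs $(\omega',B')$ for which $E$ is $\nu_{\omega',B'}$-semistable with $\nu_{\omega',B'}(E)=0$.
\end{Prop}

\begin{proof}
We parametrize pairs $(mH,B)$ by the points $z=(B,c)$ of an open subset of $\NS(Y)_\R\times\R$, where $c=\frac12HB^2-\frac16m^2H^3$. Rational pairs correspond to rational points. For every object $F$,
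\[
\lambda_F(z):=\ell(F)/m=H\ch_2(F)-HB\ch_1(F)+c\ch_0(F)
\]
is an affine function of $z$, and all of these functions lie in one lattice of rational affine functions. Let $z_0$ be the given point, and $\beta_0$ the corresponding value of $\beta$.

As $E$ has no non-zero subobject with $v_1=0$, the HN slopes of $H^{-1}(E)$ are strictly less than $\beta_0$. So $E\in\Coh^b(Y)$ for all $b$ in a small open interval $I$ around $\beta_0$. By \eqref{eq:bogomolov}, after shrinking $I$ there is a simplex $\Sigma$ with rational vertices, containing $z_0$ in its interior, on which $\beta\in I$ and $\lambda_F\le0$ for all slope-semistable sheaves $F$ with $\mu(F)\in I$. We claim that for $z\in\Sigma$, the quantity
\[
M(z):=\sup\bigl\{\lambda_F(z)\,:\,F\subset E\text{ in }\Coh^b(Y)\bigr\}
\]
does not depend on $b\in I$.

Indeed, let $b'<b$ be in $I$. Let $\cS$ consist of the sheaves with all HN slopes in $(b',b]$, and let $\TT=\Coh^{b'}(Y)\cap\Coh^b(Y)$, which contains $E$. Then $(\TT,\cS)$ is a torsion pair in $\Coh^{b'}(Y)$, and $(\cS[1],\TT)$ is a torsion pair in $\Coh^b(Y)$. Given a short exact sequence $F\to E\to Q$ in $\Coh^{b'}(Y)$, replace $F$ by its torsion part. Given one in $\Coh^b(Y)$, replace $Q$ by its torsion-free part. Neither operation decreases $\lambda_F(z)$, since $\lambda\le0$ on $\cS$. Both produce a sequence with all three terms in $\TT$, which is exact in both hearts. This proves the claim.

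The function $M$ is a supremum of affine functions, hence convex. It is finite at each rational $z\in\Sigma$: taking $b=\beta$, it is bounded by the sum of $\lambda(z)$ over the tilt HN factors of $E$ of positive slope, which exist by Theorem \ref{thm:BMT}\eqref{it:HN}. So $M$ is bounded above on $\Sigma$.

Choose a simplex $\Sigma'\ni z_0$ with rational vertices in the interior of $\Sigma$. The affine functions that are $\le\sup M$ on $\Sigma$ and non-negative somewhere on $\Sigma'$ form a bounded set. Therefore only finitely many of the functions $\lambda_F$, for $F\subset E$ in $\Coh^{\beta_0}(Y)$, are non-negative somewhere on $\Sigma'$. It follows that
\[
\{z\in\Sigma'\,:\,\lambda_E(z)=0,\ M(z)\le0\}
\]
is a rational polytope, and so its rational points are dense in it. By \eqref{eq:slopezero}, it contains $z_0$, and $E$ is tilt-semistable of slope zero at each of its points.
\end{proof}

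\end{document}
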